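# A short proof of pp-elimination for abelian structures with a homomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chavarria and Pillay proved that, in a saturated abelian structure with a homomorphism to a compact group, the $pp^*$-type of a tuple determines its continuous-logic type. We give a short, self-contained proof. It consists of one lemma on cosets, proved by a three-colouring and a finite average, and an induction on formulas. It needs no Neumann lemma, subgroup indices, back-and-forth, saturation or topology. The conclusion therefore holds in every model, for any abelian target group, and for full first-order logic. We also derive stability and approximate elimination.

## 1. The theorem and its background

### Definitions

An *abelian structure* is an abelian group $A$ with predicates for some subgroups of its finite powers, including equality. Let $L$ be its language. Fix a homomorphism $f:A\to T$ to an abelian group, and put $M=(A,f,T)$. Letters such as $x,z,a,b$ denote finite tuples, and $f$ acts on tuples coordinatewise.

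A *$pp$-formula* is an existentially quantified finite conjunction of atomic $L$-formulas. A *$pp^*$-formula* may also have conjuncts $f(v)=t$, where $v$ is a variable and $t\in T$.

A *condition* is an expression $(f(s_1),\dots,f(s_m))\in D$, where the $s_j$ are $L$-terms and $D$ is any subset of $T^m$. A *formula* is built from atomic $L$-formulas and conditions using $\neg,\wedge,\vee$ and quantifiers over $A$.

When $T$ is compact Hausdorff, we use the following terminology from [CP].

* The *CL-formulas* are built from first-order $L$-formulas and conditions with $D$ closed, using $\wedge,\vee,\exists,\forall$.
* An *approximation* of a CL-formula replaces each $D$ by a closed neighbourhood of $D$. A CL-formula holds *approximately* if all its approximations hold.
* The *approximate models* of the theory of $M$ are the structures with target $T$ that approximately satisfy the same CL-sentences as $M$.
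* If $M$ is *saturated*, it realizes every set of CL-formulas in $x$ such that $\exists x\,\chi$ holds approximately for each finite conjunction $\chi$ of its members. This is the only part of the definition of saturation that we need.

Approximate models are again abelian structures with a homomorphism, since the graph of addition on $T$ is the intersection of its closed neighbourhoods.

### The known result

**Theorem A** (Chavarria–Pillay [CP, Theorem 3.3, Corollary 3.8, Remark 3.7]). *Let $T$ be compact Hausdorff and let $M$ be saturated.*

1. *Tuples that satisfy the same $pp^*$-formulas satisfy the same CL-formulas.*
2. *The theory of $M$ is stable: if $(a_i,b_i)_{i<\omega}$ is indiscernible, then $(a_i,b_j)$ and $(a_j,b_i)$ have the same CL-type for $i<j$.*
3. *For each CL-formula $\varphi$ and approximation $\varphi'$, there is a finite $\wedge,\vee$-combination $\theta$ of approximations of $pp^*$-formulas and negated $pp$-formulas such that $\varphi\Rightarrow\theta\Rightarrow\varphi'$ in $M$. The same implications hold for approximate satisfaction in every approximate model.*

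Part 1 is the main assertion. It extends the classical $pp$-elimination theorem of Baur, Monk and Fisher [Bau, Mo, Fi].

The only earlier proof I know is the one in [CP], which adapts the standard argument for modules [Z]. It builds a back-and-forth system in a saturated model, using an auxiliary lemma that turns inclusions of types into equality. It invokes Neumann's covering lemma [N] to discard subgroups of infinite index. It then counts cosets of a common finite-index subgroup and compares intersections by a case analysis.

Two other results are related. Aschenbrenner, Chernikov, Gehret and Ziegler [ACGZ] use the Baur–Monk theorem to obtain relative quantifier elimination for *pure* short exact sequences. No purity is assumed here. Banerjee [Ban] obtains an infinitary normal form for modules by a Ramsey argument, without Neumann's lemma. That normal form uses parameters from the module, so it does not assert that $pp$-types determine types.

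### What is new

The contribution is a shorter proof that quotes no earlier theorem. It gives the following strengthening of part 1.

**Theorem B.** *Let $A$ be any abelian structure and $f:A\to T$ any homomorphism to an abelian group. Tuples that satisfy the same $pp^*$-formulas satisfy the same formulas.*

There are two simplifications.

* A colouring argument shows that $n$ cosets which fail to cover a group leave uncovered a set of density at least $3^{-n}$. This replaces Neumann's lemma and all discussion of finite and infinite index.
* We give each $pp$-formula a *set* of elements of a power of $T$ as its value. Every formula depends on only finitely many such values, which a plain induction proves. This replaces saturation, the back-and-forth and the auxiliary lemma, and makes the comparison of intersections immediate.

From the earlier proofs we keep inclusion–exclusion and the observation that two cosets of one subgroup are equal if they meet. The colouring is the simplest case of the three-set lemma [dBE, K], and the average is the usual Følner box average.

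## 2. A lemma on cosets

Call a subset of an abelian group *affine* if it is empty or a coset of a subgroup. Affine sets are preserved by intersections and by homomorphic images and preimages. We will use the following immediate fact.

> **(F)** The nonempty fibres $\{v:(u,v)\in C\}$ of an affine set $C\subseteq G\times G'$ are cosets of a single subgroup of $G'$. So they are translates of one another, and two that meet are equal.

Write $[n]=\{1,\dots,n\}$. For subsets $X_1,\dots,X_n$ of $G$ and $S\subseteq[n]$, write $X_S=\bigcap_{i\in S}X_i$, with $X_\emptyset=G$.

**Lemma 1.** *Let $X_1,\dots,X_n$ and $Y_1,\dots,Y_n$ be affine subsets of an abelian group $G$. Suppose that $Y_S$ is a translate of $X_S$ for every $S\subseteq[n]$. Then for each $c\in G$ there is $d\in G$ such that*
$$c\in X_i\iff d\in Y_i\qquad\text{for all } i.$$

*Proof.* Let $I=\{i:c\in X_i\}$. Translating each family as a whole, we may assume that $c=0$ and $X_I=Y_I$. This common set is a subgroup $H$. Put
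$$U=H\setminus\bigcup_{i\notin I}X_i,\qquad V=H\setminus\bigcup_{i\notin I}Y_i .$$
We must show that $V\neq\emptyset$.

*Colouring.* For each $i\notin I$, we can colour $G$ with three colours so that elements of the same colour never differ by an element of $X_i$. This is trivial if $X_i$ is empty. Otherwise $X_i=g+K$ for a subgroup $K$ with $g\notin K$. The orbits of translation by $g$ on $G/K$ are then infinite paths or cycles of length at least two. Colour them properly with three colours and pull back to $G$.

Superimposing these colourings partitions $H$ into at most $3^n$ classes $W$, each satisfying $W-W\subseteq U$.

*Averaging.* For $S\supseteq I$, both $X_S$ and $Y_S$ lie in $H$, so we can write $Y_S=X_S+g_S$ with $g_S\in H$. Fix an integer $N>6^n$. Let $\mu$ be the distribution of $\sum_{S\supseteq I}k_Sg_S$, where the $k_S$ are independent and uniform on $\{1,\dots,N\}$. Then $\mu(H)=1$. Shifting $k_S$ by one gives
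$$|\mu(Z)-\mu(Z+g_S)|\le 1/N\qquad\text{for all }Z\subseteq G.$$

Choose a class $W$ with $\mu(W)\ge3^{-n}$, and choose $w\in W$. Since $W\subseteq w+U$, we have $\mu(w+U)\ge3^{-n}$. By inclusion–exclusion,
$$\mu(w+U)-\mu(w+V)=\sum_{S\supseteq I}(-1)^{|S\setminus I|}\bigl(\mu(w+X_S)-\mu(w+X_S+g_S)\bigr)\le\frac{2^n}{N}<3^{-n}.$$
Hence $\mu(w+V)>0$. ∎

## 3. Proof of Theorem B and of Theorem A(1)

For a $pp$-formula $\rho(x;z)$, define its *value* at $a$ to be
$$[\rho](a)=\{f(e):A\models\rho(a;e)\}\subseteq T^{|z|}.$$
We allow $z$ to be empty. Then $T^0$ is a point, and the value records whether $\rho(a)$ holds.

The values of $\rho$ are the fibres of the subgroup $\{(a,f(e)):A\models\rho(a;e)\}$. By (F), two values of $\rho$ that meet are equal.

For $t\in T^{|z|}$, the statement $t\in[\rho](x)$ is expressed by a $pp^*$-formula, namely $\exists z\,(\rho(x;z)\wedge f(z)=t)$ with its quantifiers moved to the front. So tuples satisfying the same $pp^*$-formulas give every $\rho$ the same value. Theorem B, and with it Theorem A(1), therefore follows from the next proposition.

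**Proposition 2.** *For every formula $\varphi(x)$ there are finitely many $pp$-formulas $\rho_i(x;z_i)$ such that the truth of $\varphi(a)$ depends only on the values $[\rho_i](a)$.*

We say that these $\rho_i$ *control* $\varphi$. We always take the tuples $z_i$ pairwise disjoint and write $z_S=(z_i)_{i\in S}$.

*Proof.* We use induction on $\varphi$. An atomic $L$-formula controls itself. A condition $(f(s_1),\dots,f(s_m))\in D$ is controlled by the formula $z=(s_1,\dots,s_m)$. For Boolean combinations, join the controlling lists. It remains to treat one existential quantifier.

Suppose that $\rho_i(x,y;z_i)$, $i\in[n]$, control $\varphi(x,y)$. We claim that $\exists y\,\varphi$ is controlled by the $pp$-formulas
$$\rho_S(x;z_S)=\exists y\bigwedge_{i\in S}\rho_i(x,y;z_i),\qquad S\subseteq[n].$$
Assume that $[\rho_S](a)=[\rho_S](b)$ for all $S$, and let $c\in A$. By symmetry in $a$ and $b$, it suffices to find $d$ with $[\rho_i](b,d)=[\rho_i](a,c)$ for all $i$.

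Let $E_i=[\rho_i](a,c)$ if this value is nonempty, and let $E_i=T^{|z_i|}$ otherwise. The formula
$$\exists z_i\,\bigl(\rho_i(x,y;z_i)\wedge f(z_i)\in E_i\bigr)$$
defines an affine set $C_i$. Let $X_i,Y_i\subseteq A$ be its fibres over $x=a$ and $x=b$. For every $S$,
$$X_S\ne\emptyset\iff[\rho_S](a)\text{ meets }\prod_{i\in S}E_i\iff[\rho_S](b)\text{ meets }\prod_{i\in S}E_i\iff Y_S\neq\emptyset .$$
As $X_S$ and $Y_S$ are fibres of $C_S$, they are translates by (F). Lemma 1 gives $d$ with $c\in X_i\iff d\in Y_i$ for all $i$.

If $[\rho_i](a,c)$ is nonempty, then $c\in X_i$, so $d\in Y_i$. Thus $[\rho_i](b,d)$ meets $[\rho_i](a,c)$ and equals it. If $[\rho_i](a,c)$ is empty, then $c\notin X_i$, so $d\notin Y_i$. Thus $[\rho_i](b,d)$ is empty too. ∎

This completes the proof of the main assertion. When $T=0$, Proposition 2 says that every $L$-formula is equivalent in $A$ to a Boolean combination of $pp$-formulas. So classical $pp$-elimination has been proved along the way.

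## 4. The two consequences

From now on, $T$ is compact Hausdorff and $M$ is saturated.

### Proof of Theorem A(2)

This is the standard argument for cosets. A $pp^*$-formula defines an affine set, which is closed under $(u,v,w)\mapsto u-v+w$. If it holds of $(a_1,b_2)$, then by indiscernibility it holds of $(a_i,b_j)$ for all $i<j$. It therefore holds of
$$(a_2,b_1)=(a_2,b_3)-(a_0,b_3)+(a_0,b_1).$$
Exchanging the roles of the $a$'s and $b$'s gives the converse. By Theorem B, $(a_1,b_2)$ and $(a_2,b_1)$ have the same type. Indiscernibility gives the same for every $i<j$. ∎

### Proof of Theorem A(3)

We use weak negation, as in [HI]. In $\varphi'$, replace each closed set by its interior, negate the result, and push the negation inward. This gives a CL-formula $\psi$ such that, in every structure,
$$\neg\varphi'\Rightarrow\psi\Rightarrow\neg\varphi .$$

Let $\rho_1,\dots,\rho_n$ control $\varphi$. For $S\subseteq[n]$ and $\chi\in\{\varphi,\psi\}$, put
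$$\delta_S(x;z_S)=\bigwedge_{i\in S}\rho_i(x;z_i)\wedge\bigwedge_{i\notin S}\neg\exists z_i\,\rho_i(x;z_i),$$
$$D_S(\chi)=\{f(e):M\models\chi(a)\wedge\delta_S(a;e)\text{ for some }a\}.$$

The set $D_S(\chi)$ is closed. Indeed, if $t$ lies in its closure, saturation realizes $\chi\wedge\delta_S$ together with all conditions $f(z_S)\in B$, for $B$ a closed neighbourhood of $t$. Any realization has $f(z_S)=t$.

The sets $D_S(\varphi)$ and $D_S(\psi)$ are disjoint. Indeed, suppose that $\delta_S(a;e)$ and $\delta_S(a';e')$ hold and $f(e)=f(e')$. For each $i$, the values $[\rho_i](a)$ and $[\rho_i](a')$ meet or are both empty, so they are equal. Hence $\varphi(a)$ implies $\varphi(a')$, which excludes $\psi(a')$.

By compactness, cover $D_S(\varphi)$ by a finite family $\mathcal B_S$ of boxes missing $D_S(\psi)$, each a product of closed neighbourhoods of points of $T$. Let
$$\theta(x)=\bigvee_{S\subseteq[n]}\ \bigvee_{B\in\mathcal B_S}\exists z_S\,\bigl(\delta_S(x;z_S)\wedge f(z_S)\in B\bigr),$$
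where an empty disjunction means $\neg(0=0)$. After moving quantifiers, each disjunct is an approximation of a $pp^*$-formula conjoined with negated $pp$-formulas. We take $\theta$ in that form.

Every $a$ satisfies $\delta_S(a;e)$ for some $S$ and $e$. The choice of the boxes therefore gives
$$\varphi\Rightarrow\theta\Rightarrow\neg\psi\Rightarrow\varphi'\qquad\text{in }M.$$

Finally, any implication $\alpha\Rightarrow\beta$ between CL-formulas in $M$ passes to approximate satisfaction in an approximate model $M'$. Otherwise some tuple of $M'$ approximately satisfies $\alpha$ and fails an approximation $\beta'$ of $\beta$. That tuple satisfies the weak negation $\gamma$ formed from $\beta'$. Then $\exists x\,(\alpha\wedge\gamma)$ holds approximately in $M'$, and hence in $M$. By saturation, $M$ realizes $\alpha\wedge\gamma$. This is impossible, because $\alpha\Rightarrow\beta$ and $\gamma\Rightarrow\neg\beta$ in $M$. ∎

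## References

[ACGZ] M. Aschenbrenner, A. Chernikov, A. Gehret and M. Ziegler, *Distality in valued fields and related structures*, arXiv:2008.09889.

[Ban] R. Banerjee, *Infinitary positive existential normal forms for modules*, arXiv:2608.16692 (2026).

[Bau] W. Baur, *Elimination of quantifiers for modules*, Israel J. Math. 25 (1976), 64–70.

[CP] N. Chavarria Gomez and A. Pillay, *On pp-elimination and stability in a continuous setting*, arXiv:2107.14329 (2021).

[dBE] N. G. de Bruijn and P. Erdős, *A colour problem for infinite graphs and a problem in the theory of relations*, Indag. Math. 13 (1951).

[Fi] E. R. Fisher, *Abelian structures I*, in Abelian Group Theory, Lecture Notes in Math. 616, Springer, 1977.

[HI] C. W. Henson and J. Iovino, *Ultraproducts in analysis*, in Analysis and Logic, London Math. Soc. Lecture Note Ser. 262, Cambridge University Press, 2002.

[K] M. Katětov, *A theorem on mappings*, Comment. Math. Univ. Carolinae 8 (1967), 431–433.

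[Mo] L. Monk, *Elementary-recursive decision procedures*, Ph.D. thesis, University of California, Berkeley, 1975.

[N] B. H. Neumann, *Groups covered by permutable subsets*, J. London Math. Soc. 29 (1954), 236–248.

[Z] M. Ziegler, *Model theory of modules*, Ann. Pure Appl. Logic 26 (1984), 149–213.
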